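\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbb H}
\newcommand{\s}{\mathbb S}
\newcommand{\qr}{\mathbb Q_\epsilon^n\times\R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Constant principal curvatures and isoparametric hypersurfaces]
{Constant Principal Curvatures in $\h^n\times\R$ and $\s^n\times\R$, and Isoparametric Hypersurfaces of Products of Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hypersurface of $\h^n\times\R$ or $\s^n\times\R$, $n\ge2$, is isoparametric if and only if its principal curvatures are constant, with no assumption on the angle function. We also show that an isoparametric hypersurface of any simply connected symmetric space comes from the compact factor, comes from the noncompact factor, or belongs to one of two explicit families. This leads to a complete classification in products of any number of space forms, at most one of which is a sphere.
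\end{abstract}

\maketitle

\section{Introduction}

A hypersurface is \emph{isoparametric} when it and its nearby, locally defined parallels have constant mean curvature. Cartan~\cite{cartan} proved that in a space form this is the same as having constant principal curvatures. In general Riemannian manifolds neither condition implies the other.

Let $\mathbb Q^n_\epsilon$, $n\ge 2$, denote $\s^n$ if $\epsilon=1$ and $\h^n$ if $\epsilon=-1$. Extending work of Dom\'inguez-V\'azquez and Manzano~\cite{DM} for $n=2$, de Lima and Pipoli~\cite{LP} classified the isoparametric hypersurfaces of $\qr$. They showed that these are the hypersurfaces with constant principal curvatures \emph{and} constant angle function. The angle condition was known to be superfluous for $n=2$~\cite{DM}, for $n=3$~\cite{MSSV}, and when there are at most three distinct principal curvatures~\cite{CS}. Our first result removes it in general.

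\begin{theorem}\label{thm1}
For a connected hypersurface $\Sigma$ of $\qr$, $n\ge2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Sigma$ is isoparametric.
\item[(ii)] $\Sigma$ has constant principal curvatures.
\item[(iii)] $\Sigma$ is open in a slice $\mathbb Q^n_\epsilon\times\{t_0\}$, in a vertical cylinder over a complete isoparametric hypersurface of $\mathbb Q^n_\epsilon$, or, if $\epsilon=-1$, in a parabolic bowl (the graph of a nonzero multiple of a Busemann function).
\end{enumerate}
\end{theorem}

The classification in~\cite{LP} has been extended to other products of two space forms. In all nonflat ones, isoparametric hypersurfaces have constant angle~\cite{LP2}. They were classified in $\mathbb Q^n_\epsilon\times\R^m$ by Tan, Xie and Yan~\cite{TXY}, in $\s^n\times\h^m$ by Chen, Liu and Yang~\cite{CLY} (see also~\cite{LP2}), and in $\h^n\times\h^m$ by Gao, Ma and Yao~\cite{GMY} and Li, Tan and Yao~\cite{LTY}. For products of two spheres, see~\cite{urbano,wang}. In an arbitrary symmetric space, Otero, Solonenko and Tamaru~\cite{OST} reduced the classification of \emph{homogeneous} hypersurfaces to spaces of a single type. Our second result is such a reduction for all isoparametric hypersurfaces, complete or not.

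Write a simply connected symmetric space as $M=M_+\times M_-\times\R^m$, where $M_+$ is of compact type, $M_-=G_-/K_-$ is of noncompact type, and any factor may be a point. An Iwasawa decomposition $G_-=\mathsf N\exp(\g a_-)K_-$ defines the \emph{horospherical projection}
\[
\beta\colon M\to\g e:=\g a_-\oplus\R^m,\qquad \beta(y,\mathsf n\exp(v)K_-,z)=(v,z).
\]
Let $\g n$ be the Lie algebra of $\mathsf N$, and define $\delta\in\g a_-$ by $\la\delta,v\ra=\tr(\ad v|_{\g n})$. We call $\Sigma$ a \emph{cylinder over} a hypersurface of a factor if it is locally the product of such a hypersurface with the other factors.

\begin{theorem}\label{thm2}
A connected hypersurface of $M=M_+\times M_-\times\R^m$ is isoparametric if and only if it is congruent to one of the following:
\begin{enumerate}
\item[(a)] a cylinder over an isoparametric hypersurface of $M_+$ or of $M_-$;
\item[(b)] an open subset of $\beta^{-1}(P)$, where $P\subset\g e$ is an affine hyperplane;
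\item[(c)] an open subset of $\beta^{-1}(P)$, where $P\subset\g e$ is a tube around an affine subspace of codimension at least two whose direction contains $\delta$.
\end{enumerate}
\end{theorem}

The hypersurfaces (b) are homogeneous~\cite{BT,OST} and include the slices and the parabolic bowls. The construction (c) is due, for $M=M_-$, to Dom\'inguez-V\'azquez and Sanmart\'in-L\'opez~\cite{DS}. What is new is that the list is complete.

Suppose now that $M_-=\h_1\times\dots\times\h_k$, where $\h_j$ is the real hyperbolic space of dimension $n_j\ge2$ and curvature $-c_j^2$, $c_j>0$. Then, up to sign, $\beta=(b_1,\dots,b_k,z)$ with $b_j$ a Busemann function of $\h_j$, and $\delta=((n_1-1)c_1,\dots,(n_k-1)c_k,0)$. Here case (a) can be resolved too.

\begin{theorem}\label{thm3}
Let $M=M_+\times\h_1\times\dots\times\h_k\times\R^m$, where $k,m\ge0$ and $M_+$ is a round sphere or a point. A connected hypersurface of $M$ is isoparametric if and only if it is congruent to an open subset of one of the following:
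\begin{enumerate}
\item[(1)] a cylinder over an isoparametric hypersurface of $M_+$ or of a single $\h_j$;
\item[(2)] a tube $\{\operatorname{dist}(\varphi(x_i),x_j)=R\}$, where $R>0$, $i\ne j$, $n_i=n_j$, and $\varphi\colon\h_i\to\h_j$ is a homothety;
\item[(3)] a hypersurface $\beta^{-1}(P)$ as in Theorem~\ref{thm2}\,{\rm(b)} or {\rm(c)}.
\end{enumerate}
\end{theorem}

With three factors the angle need not be constant. The hypersurface $\frac12(b_1-b_2)^2+t^2=1$ of $\h^2\times\h^2\times\R$ is of type (c), and its angle function is $t$.

For Theorem~\ref{thm1}, we maximize and minimize the squared angle over \emph{all} local hypersurfaces with given principal curvatures. A compactness result, proved in the appendix, shows that both extrema are attained, and we then evaluate a Cartan-type identity at the extremal points. For Theorem~\ref{thm2} we study a Jacobi determinant, as in~\cite{DM,LP}. We show that either it is a polynomial or a vector-valued angle function is constant. In the cases that do not split, a Lie-theoretic argument gives invariance under $\mathsf N$. The factorization~\eqref{eq-factor}, and the idea of combining it with a zero-free region, appear for two hyperbolic factors in~\cite{LTY}. The classification in~\cite{GMY,LTY} is used only in the last step of the proof of Theorem~\ref{thm3}.

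We do not classify the isoparametric hypersurfaces of products of several spheres. Nor do we decide whether (ii) implies (i) in $\mathbb Q^n_\epsilon\times\R^m$ for $m\ge2$.

\section{Preliminaries}

Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

\subsection{Hypersurfaces of $\qr$}
Let $\Sigma\subset\qr$ have unit normal $N$ and shape operator $A$. Write $\partial_t=T+\Theta N$ with $T$ tangent to $\Sigma$. Then $\Theta$ is the \emph{angle function}, and $\|T\|^2=1-\Theta^2$. Since $\partial_t$ is parallel,
\begin{equation}\label{eq-T}
\nabla_XT=\Theta AX,\qquad \nabla\Theta=-AT.
\end{equation}
The Codazzi equation reads
\begin{equation}\label{eq-codazzi}
(\nabla_XA)Y-(\nabla_YA)X=\epsilon\Theta(\la Y,T\ra X-\la X,T\ra Y).
\end{equation}
In an orthonormal frame with $Ae_i=\lambda_ie_i$, put $T_i=\la T,e_i\ra$. The Gauss equation gives the sectional curvatures
\begin{equation}\label{eq-gauss}
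K_{ij}=\lambda_i\lambda_j+\epsilon(1-T_i^2-T_j^2).
\end{equation}
We write $A_{ijk}=\la(\nabla_{e_k}A)e_i,e_j\ra$, and append further indices for higher covariant derivatives.

\subsection{Curvature of symmetric spaces}
We refer to~\cite{helgason} for the structure theory. Write $M=G/K$ with $G=G_+\times G_-\times\R^m$, where $G_\pm$ is the identity component of the isometry group of $M_\pm$. Let $\g g=\g k\oplus\g p$ be the Cartan decomposition, and let $\g a=\g a_+\oplus\g a_-\oplus\R^m$ be maximal abelian in $\g p$. There is an orthogonal splitting $\g p=\g a\oplus\bigoplus_\alpha\g p_\alpha$ over the positive restricted roots. We take the roots of $M_-$ real and those of $M_+$ imaginary.

For $v\in\g a_\C$, let $L_v$ be the operator on $\g p_\C$ equal to $\alpha(v)$ on $\g p_\alpha$ and to $0$ on $\g a$. Then
\[
R(X,v)w=-L_vL_wX,\qquad v,w\in\g a,\quad X\in\g p.
\]
Every tangent vector of $M$ is $G$-conjugate to a unique vector of the closed Weyl chamber. Inner products are extended complex bilinearly.

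\subsection{Parallel hypersurfaces}\label{sec-parallel}
Let $\Sigma\subset M$ be connected and isoparametric. It is real analytic, because its mean curvature is constant. The conclusions of Theorems~\ref{thm2} and~\ref{thm3} say that the normal is tangent to a factor, or that an analytic function vanishes on $\Sigma$. Hence \emph{we may replace $\Sigma$ by any nonempty connected open subset}.

Let $f$ be the signed distance to $\Sigma$ on a tubular neighborhood $U$. In this setting $\nabla$ is the connection of $M$. Put
\[
N=\nabla f,\qquad S=\nabla N,\qquad J=R(\cdot,N)N.
\]
Then $\tr S=\Delta f=h(f)$ for a function $h$ of one variable.

Let $a(x)$ be the vector of the closed chamber conjugate to $N_x$, and let $a_\pm$ be its components in $\g a_\pm$. We call $a$ the \emph{angle vector}. It is constant along normal geodesics. After shrinking $\Sigma$, it takes values in a single open face of the chamber, whose span we denote by $\g z$. The tangent vectors conjugate to this face form a submanifold of $TM$, and so we may write $N_x=g(x)_*a(x)$ with $g\colon U\to G$ and $a$ smooth. We identify $T_xM$ with $\g p$ through $g(x)$.

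Then $J=-L_a^2$. Let $E$ and $E_0$ be the image and kernel of $J$, with orthogonal projections $\pi_E$ and $\pi_0$. By $L_a^{-1}$ we mean the inverse of $L_a$ on $E$, extended by zero on $E_0$. For $v\in\g z$, the operator $L_v$ vanishes on $E_0$, and $Q_v:=L_vL_a^{-1}$ is real.

Write $g^{-1}dg(X)=X+\kappa(X)$ with $\kappa(X)\in\g k$. Then $SX=da(X)+[\kappa(X),a]$, where the first term lies in $E_0$ and the second in $E$. Therefore
\begin{equation}\label{eq-da}
da=\pi_0S,\qquad \nabla_X(g_*v)=[\kappa(X),v]=Q_vSX\quad(v\in\g z).
\end{equation}

At a point of $\Sigma$, define
\[
\widehat D(s,r)=\det\bigl(\cosh(rL_a)+(s\pi_0+L_a^{-1}\sinh(rL_a))S\bigr),\qquad D(r)=\widehat D(r,r).
\]
By the Jacobi equation, $D(r)$ is the Jacobian of the normal displacement by $r$. Thus $D(0)=1$ and $D'/D=h$. In particular, the entire function $D$ does not depend on the point, and $h$ extends meromorphically to $\C$.

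An \emph{exponential sum} is a finite linear combination of functions $e^{\omega r}$, $\omega\in\C$, with constant coefficients. We have $\widehat D(s,r)=\sum_js^jD_j(r)$ with exponential sums $D_j$. Since the functions $r^je^{\omega r}$ are linearly independent, the $D_j$ are determined by $D$.

\section{Horospherical isoparametric hypersurfaces}

In this section we find the isoparametric hypersurfaces of the form $\beta^{-1}(P)$, and then give a criterion for recognizing them.

\begin{proposition}\label{prop-examples}
Let $P\subset\g e$ be a connected hypersurface. Then $\beta^{-1}(P)$ is isoparametric if and only if $P$ is open in a hyperplane or in a tube as in Theorem~\ref{thm2}\,{\rm(c)}.
\end{proposition}

\begin{proof}
The map $\beta$ is a Riemannian submersion, and in horospherical coordinates the volume density is $e^{-\la\delta,v\ra}$. Hence $\Delta(F\circ\beta)=(\Delta F-\la\delta,\nabla F\ra)\circ\beta$.

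Take for $F$ the signed distance to $P$. Let $\eta$ be the unit normal of $P$ and $k_i$ its principal curvatures. Then $\beta^{-1}(P)$ is isoparametric exactly when the rational function
\[
r\longmapsto\la\delta,\eta\ra+\sum_i\frac{k_i}{1-rk_i}
\]
is the same at all points of $P$. This means that the $k_i$ and $\la\delta,\eta\ra$ are constant. By Segre's theorem~\cite{segre}, the $k_i$ are constant exactly when $P$ is open in a hyperplane or in a tube around an affine subspace of codimension at least two. On such a tube, $\la\delta,\eta\ra$ is locally constant exactly when $\delta$ is parallel to the subspace.
\end{proof}

\begin{lemma}\label{lem-riccati}
Suppose that at every point of $\Sigma$ we have $S(E)\subset E$ and $\widehat D(0,r)=e^{\omega r}$ for some $\omega\in\R$. Then, throughout $U$,
\begin{equation}\label{eq-horo}
a_+=0,\qquad S(E)\subset E,\qquad S^2=-J\ \text{ on }E.
\end{equation}
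\end{lemma}

\begin{proof}
Fix a point of $\Sigma$ and restrict all operators to $E$. The operator $Y(r)=\cosh(rL_a)+L_a^{-1}\sinh(rL_a)S$ is invertible for every real $r$. So $S(r)=Y'Y^{-1}$ is a symmetric solution of $S'+S^2+J=0$ on all of $\R$, with constant trace $\omega$.

If $JX=cX$ with $c>0$ and $\|X\|=1$, then $y=\la S(r)X,X\ra$ satisfies $y'\le-y^2-c$ and blows up in finite time. Hence $J\le0$. This gives $a_+=0$ and $L_a>0$ on $E$.

The operators $L_a\coth(rL_a)\pm S$ are invertible for all $r>0$ and positive for small $r>0$. Letting $r\to\infty$, we get $L_a\pm S\ge0$. Moreover, $\tr\bigl((L_a-S)(L_a+S)\bigr)=\tr S'(0)=0$. Two positive semidefinite operators whose product is traceless have product zero. The symmetric part of this product is $L_a^2-S^2$, so $S^2=-J$. Finally, $S(r)$ is then constant, and~\eqref{eq-horo} persists along the normal geodesic.
\end{proof}

We shall use the following theorem of Mostow~\cite{mostow} and Vinberg~\cite{vinberg}: a solvable subalgebra of $\g g_-$ whose elements have only real eigenvalues in the adjoint representation of $\g g_-$ is conjugate under $G_-$ to a subalgebra of $\g a_-\oplus\g n$.

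\begin{proposition}\label{prop-rigidity}
If \eqref{eq-horo} holds on $U$, then $\Sigma$ is congruent to a hypersurface as in Theorem~\ref{thm2}\,{\rm(b)} or {\rm(c)}.
\end{proposition}

\begin{proof}
Since $a_+=0$, the function $f$ is locally constant along $M_+$. By Proposition~\ref{prop-examples}, it suffices to show that, after an isometry, $f$ is annihilated by the Killing fields in $\g n$. This is clear if $a_-=0$. Otherwise, shrink $\Sigma$ so that $a$ has constant rank, fix $x_0\in\Sigma$, and put $H=a_-(x_0)$.

Let $B$ be the invariant symmetric form on $\g g_-$ that extends the metric of $\g p\cap\g g_-$. On each simple ideal it is a positive multiple of the Killing form. For $\xi$ in the adjoint orbit of $H$, write
\[
\g g_-=\g n_\xi^-\oplus\g l_\xi\oplus\g n_\xi^+
\]
for the decomposition into the negative, zero and positive eigenspaces of $\ad\xi$. The spaces $\g n_\xi^\pm$ have dimension $\dim E$. They are isotropic, dual to each other, and orthogonal to $\g l_\xi$ with respect to $B$.

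\smallskip\noindent\emph{Step 1: an isotropic submanifold of the orbit.}
Define $\mu(x)=\Ad(g(x))H$. By~\eqref{eq-da},
\[
d\mu(X)=\Ad(g)\bigl(Q_HSX-[H,X]\bigr).
\]
As $S$ preserves $E_0$, this vanishes on $E_0$. It is injective on $E$, because the term $[H,X]\in\g k$ is. So, near $x_0$, the image of $\mu$ is a submanifold $\Lambda$ of dimension $\dim E$.

By~\eqref{eq-da} and~\eqref{eq-horo}, the level set $\{a=a(x_0)\}$ is tangent to $E$. Its image under $\mu$ thus covers $\Lambda$ near $\mu(x_0)$. Let $\xi=\mu(x)$ with $x$ in this level set. At $x$ we have $Q_H=\pi_E$ and $(\ad H)^2=S^2$ on $E$. For $X\in E$, it follows that
\[
B(d\mu(X),d\mu(X))=\|SX\|^2-\la(\ad H)^2X,X\ra=0.
\]
If moreover $SX=sX$, then $[\xi,d\mu(X)]=-s\,d\mu(X)$. Thus $T_\xi\Lambda$ is isotropic and $\ad\xi$-invariant. Counting dimensions, we obtain
\begin{equation}\label{eq-perp}
T_\xi\Lambda=V_\xi^+\oplus V_\xi^-,\quad V_\xi^\pm\subset\g n_\xi^\pm,\qquad (T_\xi\Lambda)^\perp=\g l_\xi\oplus T_\xi\Lambda.
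\end{equation}

\smallskip\noindent\emph{Step 2: $B$ is constant on $\Lambda\times\Lambda$.}
The orbit is foliated by the affine spaces $\xi+\g n^+_\xi=\Ad(\exp\g n^+_\xi)\xi$, along each of which $\g n^+$ is constant. Hence, for sections $X,Y$ of $V^+$, the ordinary derivative $\partial_XY$ lies in $\g n^+$. Since $B$ vanishes on $T\Lambda$, the Koszul formula gives $\partial_XY\perp T\Lambda$. By~\eqref{eq-perp}, $\partial_XY\in V^+$. So $V^+$ is integrable, and its leaves are open subsets of affine subspaces. The same holds for $V^-$.

Shrink $\Lambda$ to a product of leaves. Given $\xi,\eta\in\Lambda$, the $V^-$-leaf of $\xi$ meets the $V^+$-leaf of $\eta$ at a point $\zeta$. Both $\xi-\zeta$ and $\eta-\zeta$ lie in $T_\zeta\Lambda$, which is isotropic and orthogonal to $\zeta$. Therefore
\begin{equation}\label{eq-B}
B(\xi,\eta)=B(\zeta,\zeta)=B(H,H).
\end{equation}

\smallskip\noindent\emph{Step 3: $\Lambda$ spans a solvable subalgebra.}
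Let $\g r$ be the span of $\Lambda$, and let $W\subset\g r$ be the span of the differences of its points. By~\eqref{eq-B}, $W$ is isotropic and $\eta\perp T_\xi\Lambda$ for all $\xi,\eta\in\Lambda$. Then~\eqref{eq-perp} gives $[\xi,\eta]\in T_\xi\Lambda\subset W$. So $\g r$ is a subalgebra with $[\g r,\g r]\subset W$.

A nonzero Levi subalgebra of $\g r$ would lie in $W$. It would also contain a nonzero elliptic element, on which $B$ is negative. Hence $\g r$ is solvable. By Lie's theorem, the eigenvalues of $\ad X$ on $\g g_-$ are linear functions of $X\in\g r$. They are real on $\Lambda$, and hence on $\g r$. By the Mostow--Vinberg theorem, after an isometry we have $\Lambda\subset\g a_-\oplus\g n$.

\smallskip\noindent\emph{Step 4: invariance.}
Let $x$ be any point near $x_0$. Put $\xi=\mu(x)$ and $\xi'=\Ad(g(x))a_-(x)$. The derivative of $f$ at $x$ along the Killing field of $X\in\g g_-$ is $B(X,\xi')$. Since $a(x)$ and $a(x_0)$ lie in the same face, $\xi'$ also has centralizer $\g l_\xi$.

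As $\xi$ normalizes $\g n$, the space $\g n$ is spanned by eigenvectors $X$ of $\ad\xi$. If the eigenvalue is nonzero, then $X$ is orthogonal to $\xi'\in\g l_\xi$. If it is zero, then $\ad X$ is nilpotent and commutes with $\ad\xi'$, so again $B(X,\xi')=0$. Thus $\g n$ annihilates $f$.
\end{proof}

\section{The constancy of the angle function}

\subsection{Constant principal curvatures in $\qr$}
Fix real numbers $\lambda_1,\dots,\lambda_n$. Let $\mathcal C$ be the class of all pairs $(\Sigma,p)$, where $\Sigma$ is an oriented, not necessarily complete hypersurface of $\qr$ with these constant principal curvatures, and $p\in\Sigma$. We use the notation
\[
u=\Theta^2,\qquad x_i=T_i^2,\qquad [i]=\{j:\lambda_j=\lambda_i\},
\]
so that $\sum_ix_i=1-u$.

Because the $\lambda_i$ are constant, $A_{ijk}=0$ whenever $j\in[i]$. By~\eqref{eq-codazzi}, $A_{ijk}$ is symmetric in three distinct indices, and
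\begin{equation}\label{eq-Aijj}
A_{ijj}=\epsilon\Theta T_i\qquad(i\ne j).
\end{equation}
In particular,
\begin{equation}\label{eq-multiple}
\Theta T_i=0\quad\text{whenever $\lambda_i$ is a multiple eigenvalue.}
\end{equation}
Differentiating $\nabla\Theta=-AT$ and using~\eqref{eq-Aijj}, we also get
\begin{equation}\label{eq-hess}
\Hess\Theta(e_j,e_j)=-\Theta\bigl(\lambda_j^2+\epsilon(1-u-x_j)\bigr).
\end{equation}
The next lemma adapts Cartan's fundamental formula~\cite{cartan} to $\qr$.

\begin{lemma}\label{lem-cartan}
For $\lambda_i\ne\lambda_j$, define
\[
C_{ij}=\lambda_i\lambda_j+\epsilon\Bigl(1+u-x_i-x_j-\frac{\lambda_ix_i-\lambda_jx_j}{\lambda_i-\lambda_j}\Bigr)+\frac{2u(x_i+x_j)}{(\lambda_i-\lambda_j)^2}.
\]
Then $C_{ij}\ge0$ if no principal curvature lies strictly between $\lambda_i$ and $\lambda_j$. Moreover,
\begin{equation}\label{eq-cartan}
\sum_{j\notin[i]}\frac{C_{ij}}{\lambda_i-\lambda_j}=0\quad\text{for each } i,
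\end{equation}
and
\begin{equation}\label{eq-sum}
\sum_{\lambda_i<\lambda_j}C_{ij}=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $w_i=\la\nabla_{e_i}(\epsilon\Theta T),e_i\ra=\epsilon\lambda_i(u-x_i)$. Differentiating~\eqref{eq-codazzi} gives $A_{ijij}=A_{iijj}+w_j$ and $A_{ijji}=A_{jjii}+w_i$. The Ricci identity $A_{ijij}-A_{ijji}=(\lambda_i-\lambda_j)K_{ij}$ becomes
\[
(\lambda_i-\lambda_j)K_{ij}+w_i-w_j=A_{iijj}-A_{jjii}.
\]
Differentiating twice the minimal polynomial equation of $A$, we get
\[
A_{iijj}=-2\sum_{k\notin[i]}\frac{A_{ikj}^2}{\lambda_i-\lambda_k}
=-\frac{2ux_i}{\lambda_i-\lambda_j}-2\sum_{k\notin[i]\cup[j]}\frac{A_{ijk}^2}{\lambda_i-\lambda_k}.
\]
Here we used~\eqref{eq-Aijj} for $k=j$, and $A_{ikj}=A_{jki}=0$ for the other $k\in[j]$. Together with~\eqref{eq-gauss}, these equalities yield
\[
C_{ij}=2\sum_{k\notin[i]\cup[j]}\frac{A_{ijk}^2}{(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)}.
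\]
This proves the first assertion. After division by $\lambda_i-\lambda_j$, the summand is skew in $j$ and $k$, which gives~\eqref{eq-cartan}. Multiplying~\eqref{eq-cartan} by $\lambda_i$ and summing over $i$ gives~\eqref{eq-sum}.
\end{proof}

\begin{proposition}\label{prop-angle}
A connected hypersurface $\Sigma$ of $\qr$ with constant principal curvatures has constant angle function.
\end{proposition}

\begin{proof}
Suppose that $\Theta$ is not constant. By~\eqref{eq-multiple}, the $\lambda_i$ are not all equal. By Proposition~\ref{prop-compact} in the appendix, $u$ attains a maximum $u_+>0$ over $\mathcal C$, say at $(\Sigma',p)$. Put $\tau=1-u_+$.

At $p$ we have $AT=-\nabla\Theta=0$. If $\tau=0$, then $T(p)=0$. If $\tau>0$, then $0$ is a principal curvature, and it is simple by~\eqref{eq-multiple}. In that case we label it $\lambda_1$, so that $x_1=\tau$ and $x_j=0$ for $j\ge2$ at $p$.

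If $\lambda_j$ is multiple, then $e_j\Theta=-\lambda_jT_j$ vanishes near the critical point $p$. So $\Hess\Theta(e_j,e_j)=0$ at $p$, and~\eqref{eq-hess} gives
\begin{equation}\label{eq-simple}
\lambda_j^2+\epsilon\tau=0\quad\text{whenever $\lambda_j$ is multiple.}
\end{equation}

\smallskip\noindent{\bf Case 1: $\epsilon=1$.}
Let $\nu>0$ be the number of pairs $(i,j)$ with $\lambda_i<\lambda_j$, and let $\sigma$ be the sum of $\lambda_i\lambda_j$ over these pairs. Put
\[
d_i=n-\#[i],\qquad s_i=\sum_{j\notin[i]}\frac{\lambda_i}{\lambda_i-\lambda_j},\qquad q_i=\sum_{j\notin[i]}\frac1{(\lambda_i-\lambda_j)^2}.
\]
Then~\eqref{eq-sum} reads
\begin{equation}\label{eq-sum2}
\sigma+\nu(1+u)=\sum_ix_i(d_i+s_i-2uq_i).
\end{equation}
By~\eqref{eq-hess}, $\Theta\Delta\Theta<0$ wherever $\Theta\ne0$, so $u$ has no positive local minimum. Hence the minimum of $u$ over $\mathcal C$, which exists by Proposition~\ref{prop-compact}, is zero. Evaluating~\eqref{eq-sum2} where it is attained, we get
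\begin{equation}\label{eq-lower}
\sigma+\nu\ge\min_i(d_i+s_i).
\end{equation}

Now we work at $p$. If $\tau=0$, then~\eqref{eq-sum2} gives $\sigma+\nu=-\nu<0$. But~\eqref{eq-cartan}, multiplied by $\lambda_i$, gives $(\lambda_i^2+2)s_i=d_i\lambda_i^2$. So $s_i\ge0$ for all $i$, contrary to~\eqref{eq-lower}.

If $\tau>0$, then $d_i=n-1$ for all $i$ by~\eqref{eq-simple}, and $s_1=0$. From~\eqref{eq-sum2},
\[
\sigma+\nu=\tau(n-1-2u_+q_1)-\nu u_+<n-1-2u_+\tau q_1.
\]
For $i\ge2$, equation~\eqref{eq-cartan} multiplied by $\lambda_i$ gives
\[
(\lambda_i^2+1+u_+)s_i=(n-1)\lambda_i^2+\tau-\frac{2u_+\tau}{\lambda_i^2}.
\]
Hence $s_i>-2u_+\tau/\lambda_i^2\ge-2u_+\tau q_1$. Thus $d_i+s_i>\sigma+\nu$ for every $i$, again contrary to~\eqref{eq-lower}.

\smallskip\noindent{\bf Case 2: $\epsilon=-1$ and $\tau=0$.}
At $p$ we have $C_{ij}=\lambda_i\lambda_j-2$. By Lemma~\ref{lem-cartan}, consecutive principal curvatures have product at least $2$. So all the $\lambda_i$ are nonzero and of one sign, and all $C_{ij}\ge0$. By~\eqref{eq-sum}, any two distinct principal curvatures have product $2$, so there are exactly two of them. Both are simple by~\eqref{eq-simple}. Hence $n=2$, and $C_{12}$ vanishes on all of $\Sigma'$.

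Since $\nabla T=\Theta A$ is invertible at $p$, the functions $T_1,T_2$ are local coordinates there. In these coordinates $C_{12}$ is a polynomial with quartic part $-2(T_1^2+T_2^2)^2/(\lambda_1-\lambda_2)^2$. It cannot vanish identically, a contradiction.

\smallskip\noindent{\bf Case 3: $\epsilon=-1$ and $\tau>0$.}
Since $p$ is a maximum of $u$, equation~\eqref{eq-hess} gives $\lambda_j^2\ge\tau$ for $j\ge2$. At $p$, for $i,j\ge2$,
\[
C_{1j}=-2u_+\bigl(1-\tau/\lambda_j^2\bigr)\le0,\qquad C_{ij}=\lambda_i\lambda_j-1-u_+.
\]
Reversing orientations if necessary, we may assume that some principal curvature is positive. Let $\lambda_2$ be the least positive one. By Lemma~\ref{lem-cartan}, $C_{12}=0$.

Consider~\eqref{eq-cartan} for $i=2$. If $\lambda_j>\lambda_2$, then $C_{2j}\ge0$: this holds for the next principal curvature above $\lambda_2$, and $C_{2j}$ increases with $\lambda_j$. So the corresponding term is nonpositive. If $\lambda_j<0$, the term is strictly negative. Hence no $\lambda_j$ is negative. All terms of~\eqref{eq-cartan} for $i=1$ are then nonnegative, so they vanish. Therefore $\lambda_2=\dots=\lambda_n=\sqrt\tau$.

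Now return to $\Sigma$. It has only two distinct principal curvatures, so $C_{12}\equiv0$ by Lemma~\ref{lem-cartan}. Where $u>0$ we have $x_1+x_2=1-u$, trivially if $n=2$ and by~\eqref{eq-multiple} if $n\ge3$. There the equation $C_{12}=0$ becomes
\[
x_2=2u(u-u_+)/\tau.
\]
Since $x_2\ge0$ and $u\le u_+$, the function $u$ takes only the values $0$ and $u_+$ on $\Sigma$. So it is constant, a contradiction.
\end{proof}

\subsection{Isoparametric hypersurfaces of symmetric spaces}
We return to the setting of Section~\ref{sec-parallel}. At a point $x\in\Sigma$, define for $v\in\g z_\C$
\[
Y(v)=\cosh L_v+L_a^{-1}(\sinh L_v)S,\qquad Z(v)=L_a\sinh L_v+(\cosh L_v)S.
\]

\begin{lemma}\label{lem-flow}
Let $v\in\g z$ be such that $\la v,a\ra$ is constant on $\Sigma$. Then, for small $t$,
\[
h(t\la v,a\ra)=\tr\bigl(Z(tv)Y(tv)^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
Put $V=g_*v$. Since $\la v,a\ra$ is constant on $U$ and $S$ is symmetric, \eqref{eq-da} gives $\nabla_VN=SV=0$ and $\nabla_VV=0$. So the integral curve $\gamma$ of $V$ through $x$ is a geodesic, and $f(\gamma(t))=t\la v,a\ra$. The fields $V$ and $N$ are parallel along $\gamma$. Hence so are $J$, $L_vL_a=-R(\cdot,V)N$, and $Q_v$.

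By the Ricci identity and $SV=0$,
\[
(\nabla_VS)X=(\nabla_XS)V+R(V,X)N=-SQ_vSX+L_vL_aX.
\]
In a parallel frame this is a Riccati equation with constant coefficients. As functions of $t$, the matrices $Y(tv)$ and $Z(tv)$ satisfy $Y'=Q_vZ$, $Z'=L_vL_aY$, $Y(0)=I$ and $Z(0)=S_x$. Thus $S=ZY^{-1}$ along $\gamma$, and we take traces.
\end{proof}

\begin{proposition}\label{prop-dichotomy}
After shrinking $\Sigma$, either \eqref{eq-horo} holds on $U$, or the angle vector $a$ is constant and $h$ is not constant.
\end{proposition}

\begin{proof}
From the definition of $\widehat D$,
\begin{equation}\label{eq-mixed}
\widehat D(s,0)=\det(I+s\pi_0S\pi_0),\qquad
\partial_s\partial_r\log\widehat D(0,0)=-\|\pi_ES\pi_0\|^2.
\end{equation}
If $D$ is a polynomial, then $\widehat D$ does not depend on $r$. So $S(E)\subset E$ and $\widehat D(0,r)=1$, and Lemma~\ref{lem-riccati} applies.

Otherwise, $D$ contains a term $r^je^{\omega r}$ with $\omega\ne0$. At each $x\in\Sigma$ we have $\omega=\ell(a(x))$, where $\ell$ belongs to a fixed finite set of integer combinations of roots. Finitely many closed sets thus cover $\Sigma$, and one of them has interior. After shrinking, $\ell$ is independent of $x$. Its real or imaginary part provides $v\in\g z$ such that $\la v,a\ra$ is a \emph{nonzero} constant.

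By Lemma~\ref{lem-flow}, $h=F_1/F_2$ for exponential sums $F_1$ and $F_2\ne0$. Write $D=\sum_{j=0}^dr^jD_j$ with $D_d\ne0$. Comparing the coefficients of $r^d$ in $F_2D'=F_1D$ gives $F_2D_d'=F_1D_d$. So $D$ is a constant multiple of $D_d$, which means that $d=0$.

Now $\widehat D$ does not depend on $s$, and~\eqref{eq-mixed} gives $\pi_0S=0$. By~\eqref{eq-da}, $a$ is constant. If $h$ is also constant, then $\widehat D(0,r)=D(r)=e^{hr}$, and Lemma~\ref{lem-riccati} applies again.
\end{proof}

Assume now that $a$ is constant, and put $\mathcal D(v)=\det Y(v)$. Lemma~\ref{lem-flow} applies to every $v\in\g z$, and $\partial_aY=Z$ because $\pi_0S=0$. By analytic continuation, $\partial_a\mathcal D(v)=h(\la v,a\ra)\mathcal D(v)$ on $\g z_\C$. Integrating, we obtain
\begin{equation}\label{eq-factor}
\mathcal D(v+ra)=\mathcal D(v)D(r),\qquad v\in\g z_\C,\quad\la v,a\ra=0,\quad r\in\C.
\end{equation}
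Suppose that $w\in\g z_\C$ satisfies $\alpha(w)\in\pi i\mathbb Z$ for all roots $\alpha$. Replacing $v$ by $v+w$ only changes the signs of some rows of $Y(v)$. Hence
\begin{equation}\label{eq-period}
h(r+\la w,a\ra)=h(r).
\end{equation}

\begin{proposition}\label{prop-split}
If $a$ is constant and $h$ is not, then $a\in\g a_+$ or $a\in\g a_-$.
\end{proposition}

\begin{proof}
Every $w\in\C^m$ is allowed in~\eqref{eq-period}. Since $h$ is not constant, $a$ has no component in $\R^m$.

For each simple root $\alpha_j$ of $M_\pm$ with $\alpha_j(a)\ne0$, take $w_j\in(\g a_\pm)_\C$ on which $\alpha_j$ equals $\pi i$ and the other simple roots vanish. These vectors span $(\g z\cap\g a_\pm)_\C$. They are real for $M_+$ and imaginary for $M_-$. So $h$ has a nonzero real period if $a_+\ne0$, and a nonzero imaginary period if $a_-\ne0$.

If both occurred, $h$ would be a nonconstant elliptic function. It would have poles, and their residues in a period parallelogram would sum to zero. But all residues of $h=D'/D$ are positive integers.
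\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By~\cite[Theorem 1]{LP}, each of (i) and (iii) is equivalent to $\Sigma$ having constant angle and constant principal curvatures. By Proposition~\ref{prop-angle}, that condition is equivalent to (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
A cylinder is isoparametric exactly when its base is. The hypersurfaces (b) and (c) are isoparametric by Proposition~\ref{prop-examples}.

Conversely, let $\Sigma$ be isoparametric and apply Proposition~\ref{prop-dichotomy}. In the first alternative, Proposition~\ref{prop-rigidity} gives (b) or (c). In the second, Proposition~\ref{prop-split} shows that $N$ is tangent to $M_+$ or to $M_-$, which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The tubes (2) are cylinders over orbits of the isometry group of $\h_i$, acting diagonally on $\h_i\times\h_j$. So all the listed hypersurfaces are isoparametric.

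For the converse, by the preceding proof we may assume that $a\in\g a_-$ is constant and that $h$ is not constant. Discard the factors to which $N$ is orthogonal. Then $\g z=\R^k$, the roots are $\alpha_j(v)=c_jv_j$, and $a=(a_1,\dots,a_k)$ with all $a_j>0$.

On $E$ we have $Y(v)=L_a^{-1}(\sinh L_v)(L_a\coth L_v+S)$. The operator $S$ is real symmetric, and
\[
\im\coth(x+iy)=-\frac{\sin2y}{\cosh2x-\cos2y}.
\]
An operator with definite imaginary part is invertible. Therefore
\begin{equation}\label{eq-zerofree}
\mathcal D(v)\ne0\quad\text{if the numbers $\sin(2c_j\im v_j)$ are all positive or all negative.}
\end{equation}

Put $p_j=\pi a_j/c_j$. By~\eqref{eq-factor} and~\eqref{eq-zerofree}, $D$ has no zero in the strip $0<\im r<\frac12\sum_lp_l$. On the other hand, $D$ has a zero by Hadamard's theorem, since it has exponential type and $h$ is not constant. By~\eqref{eq-period}, for each $j$ it has a zero with $0<\im r\le p_j$. Hence $2p_j\ge\sum_lp_l$ for every $j$. It follows that either $k=1$, which gives (1), or $k=2$ and $a_1/c_1=a_2/c_2$.

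Let $k=2$. We claim that $\Sigma$ remains isoparametric when both factors are rescaled to curvature $-1$. This is clear if $c_1=c_2$, so assume $c_1\ne c_2$. Then $c_1a_1\ne c_2a_2$.

If $\mathcal D(v)=0$ for some $v$ with $\la v,a\ra=0$, then $\mathcal D(v+ita)=0$ for all $t\in\R$ by~\eqref{eq-factor}. But
\[
t\longmapsto\sin\bigl(2c_1(\im v_1+ta_1)\bigr)\sin\bigl(2c_2(\im v_2+ta_2)\bigr)
\]
is a nonzero trigonometric polynomial of mean zero. It takes positive values, contrary to~\eqref{eq-zerofree}. So, for a real unit vector $w\perp a$, the exponential sum $\mathcal D(tw)$ has no complex zeros and equals $e^{\omega t}$. The exponent $\omega$ depends continuously on $x\in\Sigma$ and lies in a fixed finite set, so it is constant. By~\eqref{eq-factor}, $\mathcal D$ is independent of $x$.

The Laplacian of $f$ along $\h_j$ is $\Delta_jf=a_j\partial_j\mathcal D(0)$. It is therefore constant on $\Sigma$, and likewise on each nearby parallel. Also, the gradient of $f$ along $\h_j$ has constant length $a_j$. After any rescaling of the factors, $\|\nabla f\|$ is thus constant and $\Delta f$ is a function of $f$. This proves the claim.

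By~\cite{GMY} for $n_1=n_2=2$, and by~\cite[Theorem 1.1]{LTY} otherwise, a connected isoparametric hypersurface of $\h^{n_1}\times\h^{n_2}$ is open in one of the following: a cylinder over a hypersurface of one factor, a level set of a linear combination of Busemann functions of the two factors, or, if $n_1=n_2$, a tube around the graph of an isometry. In the original metric these are of types (1), (3) and (2), respectively.
\end{proof}

\section{Appendix}

Here we prove the compactness result used in Proposition~\ref{prop-angle}. It combines the classical prolongation of a system of finite type with a pointwise a priori bound.

\begin{proposition}\label{prop-compact}
If the class $\mathcal C$ is nonempty, then $(\Sigma,p)\mapsto\Theta(p)^2$ attains a maximum and a minimum on it.
\end{proposition}

\begin{proof}
All polynomials and constants below depend only on $\epsilon$ and the $\lambda_i$. Components are taken in orthonormal principal frames. Give weight $j$ to the components of $\nabla^jA$, and weight $0$ to $\Theta$ and the $T_i$.

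\smallskip\noindent\emph{Step 1: finite type.}
By~\eqref{eq-T} and the Codazzi, Gauss and Ricci equations, permuting the $k+2$ indices of a component of $\nabla^kA$ changes it by a polynomial of weight at most $k-1$.

Let $q$ be the minimal polynomial of $A$, so that $q'(\lambda_i)\ne0$. Differentiate $q(A)=0$ covariantly $k$ times and take the $(i,i)$ entry. This expresses $q'(\lambda_i)A_{iij_1\dots j_k}$ as a polynomial of weight $k$ in derivatives of $A$ of order less than $k$.

If $k\ge n$, every component of $\nabla^kA$ has two equal indices. By induction on $k$, it is therefore a polynomial of weight at most $k$ in $\Theta$, $T$ and $\nabla A,\dots,\nabla^{n-1}A$. With
\[
\varrho=1+\max_{1\le j<n}\|\nabla^jA(p)\|^{1/j},
\]
we obtain $\|\nabla^kA(p)\|\le C_k\varrho^k$ for every $k$.

\smallskip\noindent\emph{Step 2: $\varrho$ is bounded on $\mathcal C$.}
Suppose that $\varrho\to\infty$ along a sequence. Along a subsequence, $\varrho^{-k}\nabla^kA(p)$ converges to a tensor $B_k$ for every $k\ge1$, and $B_1,\dots,B_{n-1}$ are not all zero. By Step 1, each $B_k$ is totally symmetric. Since $\tr A$ is constant, all traces of $B_k$ vanish.

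Expand the identity $\Delta^k\|A\|^2=0$ by the Leibniz rule, divide by $\varrho^{2k}$, and pass to the limit. Every term in which two contracted derivatives fall on the same factor tends to zero. What remains is $2^k\|B_k\|^2=0$. So every $B_k$ vanishes, a contradiction.

\smallskip\noindent\emph{Step 3: passage to the limit.}
Define the \emph{state} of $(\Sigma,p)$, with a chosen principal frame, as
\[
z=(p,e_1,\dots,e_n,N,\nabla A,\dots,\nabla^{n-1}A).
\]
It is a point of the product of the orthonormal frame bundle of $\qr$ with a Euclidean space.

Let $\widetilde\nabla$ be the connection on $\Sigma$ obtained by projecting $\nabla$ to each eigenbundle of $A$. Along a $\widetilde\nabla$-geodesic $\gamma$, a $\widetilde\nabla$-parallel frame stays orthonormal and principal, $\gamma'=\sum_kv_ke_k$ has constant coefficients, and
\[
\nabla_{\gamma'}e_i=\sum_{j\notin[i]}\sum_k\frac{v_kA_{ijk}}{\lambda_i-\lambda_j}\,e_j.
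\]
By Step 1 and the Gauss--Weingarten formulas, the state along $\gamma$ solves an equation $z'=\sum_kv_k\mathcal X_k(z)$. Here the $\mathcal X_k$ are analytic vector fields on the whole state space, and they do not depend on $\Sigma$.

For any initial value $z$ and small $v\in\R^n$, let $F_z(v)\in\qr$ be the position at time $1$. This map is analytic in $(z,v)$, and $F_z$ is an immersion near $0$. If $z$ is the state of $(\Sigma,p)$, then $F_z$ parametrizes $\Sigma$ near $p$.

Take any sequence in $\mathcal C$. Using isometries that preserve $\partial_t$, move all its base points to a single point. By Step 2, a subsequence of the states $z_l$ converges to some $z$. For large $l$, the maps $F_{z_l}$ and $F_z$ are analytic immersions of one fixed ball, and $F_{z_l}\to F_z$ smoothly. The characteristic polynomial of the shape operator of $F_{z_l}$ is $\prod_i(t-\lambda_i)$ near $0$. By analyticity this holds on the whole ball, and so it holds for $F_z$ too. Thus $F_z$ defines a member of $\mathcal C$ whose angle at the base point is the limit of the angles. Applying this to maximizing and minimizing sequences completes the proof.
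\end{proof}

\end{document}
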